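\documentclass[oribibl]{llncs}
\usepackage{amsmath, amssymb}

\newcommand{\W}{\mathcal{W}}
\newcommand{\FE}{\mathrm{FE}}
\newcommand{\DWD}{\mathrm{DWD}}
\newcommand{\Alg}{\mathrm{BlockDWD}}
\newcommand{\dna}[1]{\mathrm{#1}}

\title{Short DNA Words of Equal Free Energy\\ from Two Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
DNA word design asks for $n$ short DNA strings that obey a list of
combinatorial constraints. Kao, Sanghi, and Schweller proved that six
Hamming-type constraints and a free energy constraint can be met together,
with high probability and in nearly linear time, by words whose length is
within a constant factor of the optimum. Their proof corrects the energy of
each word with padding found by polynomial multiplication. We give a short,
self-contained proof that needs no correction step: concatenate the blocks
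AAC and ACA at random and append an A. The length and failure bounds are
preserved, the running time becomes linear in the output size, and all words
have exactly the same free energy. With blocks of length five, the same
argument meets all nine of their constraints at once.
\end{abstract}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c||c|c|c|}
\hline
Constraints & Result & Length & $\sigma$ & Time\\
\hline\hline
1--6, 9 & \cite[Thm.~6]{KSS} & $\le 27t$ & $4D+\Gamma_{\max}$ &
$O(\min\{nt\log t,\ t^{1.5}\log^{0.5}t+nt\})$\\
\hline
1--6, 9 & Thm.~\ref{T:main} & $27t-2$ & $0$ & $\Theta(nt)$\\
\hline
1--9 & Thm.~\ref{T:all} & $45t$ & $0$ & $\Theta(nt)$\\
\hline
\end{tabular}
\vspace{1ex}
\caption{The original guarantee and those proved here. The largest distance
parameter is $k$, the permitted energy difference is $\sigma$, and
$t=\max\{k,\lceil\log_4 n\rceil\}$ is a lower bound on the word length. In
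each row the failure probability is $o(1/(n+4^k))$.}
\label{table:summary}
\end{table}

\section{Introduction}

DNA computing~\cite{Adleman} and DNA self-assembly~\cite{Winfree} use sets
(codes) of DNA strings (words) in which each word binds only to its intended
partner. The words should be short, so that they are easy to synthesize, and
large codes should be quick to generate.

Unwanted binding is discouraged by keeping each word far in Hamming distance
from the other words and from all reverse complements~\cite{Marathe}, even
after a shift. Uniform chemical behavior is encouraged by prescribing the
\emph{GC content}, forbidding long runs of \emph{consecutive bases}, and
keeping the \emph{free energies} close together. Kao, Sanghi, and
Schweller~\cite{KSS} express these demands as nine constraints
$C_1,\ldots,C_9$, recalled in Section~\ref{S:prelims}.

Their main result \cite[Thm.~6]{KSS}, shown in the first row of
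Table~\ref{table:summary}, combines the distance constraints
$C_1,\ldots,C_6$ with the free energy constraint $C_9$. Its proof has three
stages. Tail bounds show that uniformly random words meet the distance
constraints. Four lemmas then show that each word has a padding that moves its
energy into a common window. Finally, the paddings are computed using
generating polynomials, fast Fourier transforms, and two data structures.
Kao, Leung, Sun, and Zhang~\cite{KLSZ} later used conditional expectations to
obtain deterministic polynomial-time algorithms with shorter words. They also
combined $C_1,\ldots,C_8$ for most parameter values. Their free energy result
covers the same constraints as that of~\cite{KSS}, with the same tolerance.

In this paper we prove the guarantee of \cite[Thm.~6]{KSS} with a different
algorithm, for which the last two stages are unnecessary. The strings AACA and
ACAA contain the same adjacent pairs, so the choice between the blocks AAC and
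ACA does not affect the energy when an A follows. The blocks use only A and C,
so the four reverse complement constraints hold automatically. What remains is
one tail bound, which we prove in full. Changing the blocks then gives all nine
constraints. This recovers the asymptotic guarantees of the other design
theorems \cite[Thms.~2--4]{KSS}, though with larger constants in the length.
It also answers the question in~\cite{KSS} of combining the free energy and
consecutive base constraints.

The ingredients have precedents. Rearrangements that preserve the counts of
adjacent pairs were studied by Altschul and Erickson~\cite{AE} and by
Ukkonen~\cite{Ukkonen}. Restricted alphabets~\cite{Mir} and concatenated
blocks~\cite{BB} are established ways of avoiding complementary substrings.
The letter count in Section~\ref{S:all} is a quantitative form of the
composition arguments of Nguyen et al.~\cite{Nguyen} and of Chu, Wang, and
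Zhang~\cite{Chu}. The tail bound uses Chernoff's method~\cite{Chernoff}.
From~\cite{KSS} we keep independent sampling with a union bound, and the
translation of bits into bases that fixes the GC content. Our contribution is
to choose the blocks so that every constraint except $C_1$ and $C_4$ holds by
construction.

\paragraph{Paper Layout:} Section~\ref{S:prelims} states the problem.
Section~\ref{S:main} contains the whole proof of the main theorem.
Section~\ref{S:all} adds the two remaining constraints.

\section{Preliminaries}\label{S:prelims}

\subsection{Notations}

A DNA word is a string $X=x_1\ldots x_\ell$ over $\{\dna{A,C,G,T}\}$. Its
\emph{reverse complement} $X^{RC}$ is obtained by reading $X$ backwards and
exchanging A with T and C with G. For strings of equal length, $H(X,Y)$ counts
the positions at which they disagree. For a \emph{shift} $0\le s<\ell$, write
\[
P_s(X)=x_1\ldots x_{\ell-s},\qquad S_s(X)=x_{s+1}\ldots x_\ell .
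\]
Given a real $4\times4$ table $\Gamma$ of pair energies~\cite{Breslauer}, the
\emph{free energy} of $X$ is $\FE(X)=\sum_{i=1}^{\ell-1}\Gamma_{x_i,x_{i+1}}$.
The extreme entries of $\Gamma$ are $\Gamma_{\max}$ and $\Gamma_{\min}$, and
$D$ is their difference.

\subsection{Constraints}

Let $\W$ be a set of words of length $\ell$. The constraints of~\cite{KSS}
follow, with their overlap length $i$ written as $\ell-s$. Each must hold for
all $X,Y\in\W$ and all shifts $s$.

\begin{description}
\item[$C_1(k_1)$, Basic Hamming:] $H(Y,X)\ge k_1$ if $X\ne Y$.
\item[$C_2(k_2)$, Reverse Complementary:] $H(Y,X^{RC})\ge k_2$.
\item[$C_3(k_3)$, Self Complementary:] $H(Y,Y^{RC})\ge k_3$.
\item[$C_4(k_4)$, Shifting Hamming:] $H(P_s(Y),S_s(X))\ge k_4-s$ if $X\ne Y$.
\item[$C_5(k_5)$, Shifting Reverse Complementary:] both
$H(P_s(Y),P_s(X)^{RC})$ and $H(S_s(Y),S_s(X)^{RC})$ are at least $k_5-s$.
\item[$C_6(k_6)$, Shifting Self Complementary:] both
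$H(P_s(Y),P_s(Y)^{RC})$ and $H(S_s(Y),S_s(Y)^{RC})$ are at least $k_6-s$.
\item[$C_7(\gamma)$, GC Content:] exactly $\lceil\gamma\ell\rceil$ letters of
$Y$ are G or C, where $0\le\gamma\le1$. (The algorithms of~\cite{KSS} round in
this way.)
\item[$C_8(d)$, Consecutive Base:] every run of equal letters in $Y$ has
length at most $d$, where $d\ge2$.
\item[$C_9(\sigma)$, Free Energy:] $\FE(Y)-\FE(X)\le\sigma$.
\end{description}

Constraints $C_1,C_2,C_3$ are the case $s=0$ of $C_4,C_5,C_6$, and $C_6$ is
the case $X=Y$ of $C_5$. Hence $C_4(t)$ and $C_5(t)$ together imply all six
distance constraints whenever $t\ge k_1,\ldots,k_6$. No code satisfies
$C_9(\sigma)$ with $\sigma<0$, so tolerances, including $4D+\Gamma_{\max}$,
are understood to be nonnegative. Thus $C_9(0)$ is the strongest form of $C_9$.

\begin{problem}[$\DWD_I$, for a list $I$ of constraint numbers]\

\noindent\textsc{Input}: An integer $n$ and a parameter for each $C_i$ with
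$i\in I$.

\noindent\textsc{Output}: $n$ distinct DNA words of a common length, as short
as possible, that satisfy these constraints.
\end{problem}

We assume $n\ge2$, since a single word can be taken from a code of size two.
Throughout,
\[
k=\max\{k_1,\ldots,k_6\},\qquad
t=\max\{k,\lceil\log_4 n\rceil\}=\Theta(k+\log n).
\]
As in~\cite{KSS}, \emph{optimal} means optimal up to a constant factor. The
benchmark is the following observation from that paper.

\begin{theorem}\label{T:lower}
Any $n$ distinct words satisfying $C_1(k_1),\ldots,C_6(k_6)$ have length
$\ell\ge t$, and writing them down takes time $\Omega(nt)$.
\end{theorem}

\begin{proof}
Distinctness gives $4^\ell\ge n$. Each $C_i(k_i)$ requires two strings of
length $\ell$ to differ in $k_i$ positions, so $\ell\ge k$. The output has
$n\ell$ letters. \qed
\end{proof}

\section{A Block Algorithm for DNA Word Design}\label{S:main}

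We solve $\DWD_{1,2,3,4,5,6,9}$ with the algorithm in Figure~\ref{A:main}.
It never consults $\Gamma$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.95\textwidth}
\textbf{Algorithm} $\Alg_{1,2,3,4,5,6,9}(n,k_1,\ldots,k_6)$
\begin{enumerate}
\item Compute $t=\max\{k_1,\ldots,k_6,\lceil\log_4 n\rceil\}$.
\item Output $n$ words of the form $B_1B_2\ldots B_{9t-1}\dna{A}$, choosing
every block $B_j$ of every word from $\{\dna{AAC},\dna{ACA}\}$ by an
independent fair coin.
\end{enumerate}
\end{minipage}}
\caption{Generating $n$ words for the six distance constraints and $C_9(0)$.}
\label{A:main}
\end{figure}

\subsection{Separating Random Block Words}

A \emph{random block word} is a concatenation of independent blocks. Each block
is either \emph{fixed}, or is \emph{free}, meaning that it is chosen uniformly
from two given strings of equal length at Hamming distance $2$.

\begin{lemma}\label{L:random}
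Let $n\le4^t$, and draw $n$ independent copies of a random block word with at
least $9t-1$ free blocks. Except with probability at most $t(3/5)^{3t}$, the
copies are distinct and satisfy $C_4(t)$.
\end{lemma}

\begin{proof}
Let $Y$ be one copy, and fix a string $Z$ of the same length over any
alphabet. Suppose the two choices for a free block have distances $a$ and $b$
from the corresponding part of $Z$. The triangle inequality gives $a+b\ge2$.
So either $a,b\ge1$, or one is $0$ and the other is at least $2$. In both cases
$(4^{-a}+4^{-b})/2\le17/32$. Distances add over blocks and the blocks are
independent, so $\mathbf{E}[4^{-H(Y,Z)}]\le(17/32)^{9t-1}$. By Markov's
inequality,
\begin{equation}\label{E:tail}
\Pr[H(Y,Z)\le t-1]\le4^{t-1}(17/32)^{9t-1}\le4^t(17/32)^{9t}.
\end{equation}

Now take another copy $X$ and a shift $s<t$; larger shifts impose no
condition. Let $Z$ be $S_s(X)$ followed by $s$ blank symbols, which match no
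letter. Then
\[
H(Y,Z)=H(P_s(Y),S_s(X))+s ,
\]
so the inequality in $C_4(t)$ says exactly that $H(Y,Z)\ge t$. For $s=0$ it
also forces $X\ne Y$. Since $Z$ is independent of $Y$, this inequality fails
with probability at most the bound in~(\ref{E:tail}). There are at most
$n^2\le16^t$ ordered pairs of copies and $t$ shifts, so the total failure
probability is at most
\[
t\cdot64^t\,(17/32)^{9t}=t\,(4913/8192)^{3t}<t\,(3/5)^{3t},
\]
as claimed. \qed
\end{proof}

\subsection{Completing the Proof for $\DWD_{1,2,3,4,5,6,9}$}

\begin{theorem}\label{T:main}
Algorithm $\Alg_{1,2,3,4,5,6,9}$ outputs $n$ DNA words of optimal length
$\ell=27t-2=\Theta(k+\log n)$ in optimal time $\Theta(n\ell)$. For every table
$\Gamma$, the words satisfy $C_9(0)$, and hence $C_9(4D+\Gamma_{\max})$. They
are distinct and satisfy $C_1(k_1),\ldots,C_6(k_6)$ except with probability at
most $t(3/5)^{3t}$, which is $o(1/(n+4^k))$ as $n+k\to\infty$.
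\end{theorem}

\begin{proof}
\emph{Free energy.} Every block is followed by an A. The three adjacent pairs
that start in a block are therefore those of AACA or of ACAA, namely AA, AC,
and CA in some order. So every word has free energy
$(9t-1)(\Gamma_{\dna{A,A}}+\Gamma_{\dna{A,C}}+\Gamma_{\dna{C,A}})$.

\emph{Distances.} Substrings of the words use only A and C, while their
reverse complements use only T and G. Both distances in $C_5$ thus equal
$\ell-s\ge t-s$, and $C_5(t)$ holds. Since $H(\dna{AAC},\dna{ACA})=2$,
Lemma~\ref{L:random} gives distinctness and $C_4(t)$ except with probability
$t(3/5)^{3t}$. These two constraints imply all six. As $n+4^k\le2\cdot4^t$,
\[
(n+4^k)\cdot t\,(3/5)^{3t}\le2t\,(108/125)^t\longrightarrow0 .
\]

\emph{Length and time.} Each word has $3(9t-1)+1=27t-2$ letters, and each
block takes constant time. Both bounds are optimal by Theorem~\ref{T:lower}.
\qed
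\end{proof}

This contains every guarantee of \cite[Thm.~6]{KSS}. The time $O(n\ell)$ is
within the bound $O(\min\{n\ell\log\ell,\ \ell^{1.5}\log^{0.5}\ell+n\ell\})$
stated there, and the words are shorter than the padded words of length $27t$
constructed there.

\section{Incorporating the GC Content and Consecutive Base Constraints}
\label{S:all}

We now solve $\DWD_{1,\ldots,9}$. An arbitrary GC content rules out the
alphabet $\{\dna{A,C}\}$, but it is enough for these two letters to form a
fixed majority. The algorithm in Figure~\ref{A:all} arranges this and also
keeps the runs short.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.95\textwidth}
\textbf{Algorithm} $\Alg_{1,\ldots,9}(n,k_1,\ldots,k_6,\gamma)$
\begin{enumerate}
\item Compute $t$ as before, $\ell=45t$, and $g=\lceil\gamma\ell\rceil$.
\item Form $n$ binary words of $9t$ blocks each, choosing every block from
$\{00101,01001\}$ by an independent fair coin. If $5$ does not divide $g$,
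reset block number $\lceil g/5\rceil$ of every word to $00101$.
\item In the first $g$ positions of each word, write C for $0$ and G for $1$.
In the other positions, write A for $0$ and T for $1$. Output the results.
\end{enumerate}
\end{minipage}}
\caption{Generating $n$ words for the six distance constraints,
$C_7(\gamma)$, $C_8(2)$, and $C_9(0)$.}
\label{A:all}
\end{figure}

\begin{theorem}\label{T:all}
For every $\gamma\in[0,1]$, Algorithm $\Alg_{1,\ldots,9}$ outputs $n$ DNA
words of optimal length $\ell=45t$ in optimal time $\Theta(n\ell)$. The words
satisfy $C_7(\gamma)$, $C_8(d)$ for every $d\ge2$, and $C_9(0)$ for every
$\Gamma$. They are distinct and satisfy $C_1(k_1),\ldots,C_6(k_6)$ except with
probability at most $t(3/5)^{3t}=o(1/(n+4^k))$.
\end{theorem}

\begin{proof}
\emph{GC content and runs.} The letters G and C fill exactly the first $g$
positions. Both binary blocks begin with $0$, end with $1$, and have no run of
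length three, so the binary words have no such run. Different bits become
different letters, which gives $C_8(2)$.

\emph{Free energy.} If a block contains both positions $g$ and $g+1$, Step~2
makes it the same in all words. Every other block is chosen from
$\{\dna{CCGCG},\dna{CGCCG}\}$ or from $\{\dna{AATAT},\dna{ATAAT}\}$, according
to its position. In either case the two choices have the same first letter, the
same last letter, and the same multiset of adjacent pairs. No choice affects the
free energy, so $C_9(0)$ holds.

\emph{Distances.} Every word has $27t$ letters in $\{\dna{A,C}\}$ and $18t$ in
$\{\dna{G,T}\}$. Let $U$ and $V$ be substrings of length $\ell-s$ of output
words. Then $U$ has at least $27t-s$ letters in $\{\dna{A,C}\}$, while $V^{RC}$
has at most $18t$. Hence $H(U,V^{RC})\ge9t-s$, and $C_5(t)$ holds. At least
$9t-1$ blocks are chosen uniformly from two strings at distance $2$, so
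Lemma~\ref{L:random} gives distinctness and $C_4(t)$.

The failure probability, running time, and optimality follow as in
Theorem~\ref{T:main}. \qed
\end{proof}

\section{Future Work}

We chose the blocks to keep the proof short and did not optimize the constants
$27$ and $45$. It would be interesting to know the best constants attainable
in linear time when the free energies must be exactly equal.

Unlike the algorithms of~\cite{KLSZ}, ours are randomized, although chance is
needed only for distinctness, $C_1$, and $C_4$. We leave open whether a
deterministic linear-time algorithm has an equally short proof.

\end{document}
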